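# A short proof of the algebraicity of holomorphic mappings between real algebraic sets

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction

§1. Wronskians on a real algebraic set: 1.1 Preliminaries; 1.2 Two coordinate systems; 1.3 Consequences of conditions (1) and (2)

§2. Algebraicity along chains: 2.1 The reflection identity; 2.2 Chains of maximal rank

§3. Proofs of the main results: 3.1–3.3 Proofs of Theorems 1–3; 3.4 An example

**Abstract.** Baouendi, Ebenfelt and Rothschild proved that a local biholomorphism between real algebraic sets of equal dimension is algebraic, provided the source is irreducible and holomorphically nondegenerate and no nonconstant algebraic holomorphic function is real on it. We give a short proof. Both hypotheses are fed directly into one elementary lemma on Wronskians. The proof does not use minimality, CR orbits, normal coordinates, or the theorems of Frobenius and Nagano.

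## 0. Introduction

By a *real algebraic set* in $\mathbb C^N$ we mean the common zero set of finitely many real polynomials in $(\operatorname{Re}Z,\operatorname{Im}Z)$. For such a set $A$, let $A_{\rm reg}$ be the set of points near which $A$ is a real analytic submanifold of dimension $\dim A$. A holomorphic germ $f$ is *algebraic* if $P(Z,f(Z))\equiv0$ for some nonzero polynomial $P$, and a mapping is algebraic if its components are. A real analytic submanifold is *holomorphically nondegenerate* at $p$ if every germ at $p$ of a tangent vector field $\sum a_k(Z)\,\partial/\partial Z_k$ with holomorphic coefficients vanishes identically on the submanifold.

Our purpose is to give a short proof of the main theorem of Baouendi, Ebenfelt and Rothschild [BER1, Theorem 1].

**Theorem 1.** *Let $A\subset\mathbb C^N$ be an irreducible real algebraic set such that:*

1. *$A$ is holomorphically nondegenerate at all points of some nonempty open subset of $A_{\rm reg}$;*
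2. *every algebraic holomorphic germ at a point of $A_{\rm reg}$ that is real valued on $A$ is constant.*

*Let $U\subset\mathbb C^N$ be a connected open neighborhood of a point $p_0\in\overline{A_{\rm reg}}$. Let $H:U\to\mathbb C^N$ be holomorphic, with $\operatorname{Jac}H\not\equiv0$. If $H(A\cap U)$ lies in a real algebraic set $A'$ with $\dim A'=\dim A$, then $H$ is algebraic.*

The point $p_0$ may be singular, and $A_{\rm reg}$ may be disconnected. The condition $p_0\in\overline{A_{\rm reg}}$ is automatic when $A$ has pure dimension. It is tacit in the arXiv version of [BER1], whose proof passes through Theorem 3.1.2 there, where it is assumed. It cannot be dropped (§3.4).

The same argument gives two other forms of the result. A submanifold $S$ is *CR* if $\dim(T_pS\cap iT_pS)$ is locally constant, and *generic* if $T_pS+iT_pS=\mathbb C^N$. A CR submanifold is *minimal* at $p$ if it contains no lower dimensional CR submanifold through $p$ with the same complex tangent spaces. The next statement is the sufficiency assertion in [BER1, Theorem 3].

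**Theorem 2.** *In Theorem 1, conditions (1) and (2) may be replaced by the following: among the points of $A_{\rm reg}$ near which $A$ is CR, there is one where $A$ is holomorphically nondegenerate, one where it is generic, and one where it is minimal.*

The last statement is [BER1, Theorem 3.1.2], written in suitable algebraic coordinates on the smallest complex variety containing the source. A real analytic submanifold is called *algebraic* if it lies in a real algebraic set of the same dimension.

**Theorem 3.** *Let $U=U'\times U''\subset\mathbb C^{N-q}_\xi\times\mathbb C^q_\eta$ be a product of domains. Let $S\subset U$ be a generic real algebraic submanifold, holomorphically nondegenerate at every point, on which $\eta$ is real. Assume that $S\cap\{\eta=\eta(p_1)\}$ is minimal at some $p_1\in S$. Let $H:U\to\mathbb C^N$ be holomorphic, with $\operatorname{Jac}H\not\equiv0$, and let it map $S$ into a real algebraic set of dimension $\dim S$. Then $H(\cdot,c)$ is algebraic for every $c\in U''$.*

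The converse results of [BER1] are not discussed here.

We recall some earlier work. Algebraicity was proved by Webster [W] for Levi nondegenerate hypersurfaces, and by Baouendi and Rothschild [BR] for holomorphically nondegenerate ones. In higher codimension, the proof in [BER1] (see also [BER2]) has four parts:

- (I) Holomorphic nondegeneracy is propagated over $A$ and converted into finite nondegeneracy.
- (II) An algebraic Frobenius theorem for CR orbits shows that (2) implies minimality somewhere.
- (III) At a minimal point, the Segre sets are shown to reach full dimension.
- (IV) A reflection identity for jets is iterated along the Segre sets.

Part (III) was later simplified by Merker [M1], using flows and the orbit theorem, and by Baouendi, Ebenfelt and Rothschild [BER3], using formal power series. The extensions to more general targets by Zaitsev [Z] and Merker [M2] still rest on (III). The algebraic approach of Coupet, Meylan and Sukhov [CMS] assumes Segre transversality, which is stronger than minimality.

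What is new here is that (II) and (III) are not needed. The functions vanishing on a chain of maximal rank form an ideal that is stable under the CR vector fields and their conjugates. By (2) and a Wronskian lemma, this ideal contains no nonzero polynomial when the base point is sufficiently general. The same lemma, applied in the function field of $A$, settles (I) on all components of $A_{\rm reg}$ at once. Part (IV) reduces to the fact that a certain ring contains $H$ exactly when it contains $\bar H$.

The individual tools have known sources. The reflection identity comes from [W], [BR] and [BER1]. The chains are Merker's version [M1] of the Segre sets, and choosing one of maximal rank is a familiar device from the theory of orbits [Su]. The Wronskian lemma is classical [K, Chapter II]. Wronskians were used to detect rational first integrals by Pereira [P], and Proposition 1.3.2(b) is essentially a special case of a theorem of Bonnet [Bo]. We prove everything we need from these sources.

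In §1 we extract from (1) and (2) two pointwise properties, and in §2 we study $H$ near a single point. The proof of Theorem 1 is completed in §3.1. The rest of §3 is not needed for it.

## 1. Wronskians on a real algebraic set

### 1.1. Preliminaries

We use three standard facts.

**(F1)** Algebraic holomorphic germs are preserved by sums, products, differentiation, composition, conjugation of Taylor coefficients, and the implicit function theorem [BER2, Chapter V].

**(F2)** If algebraic germs $f_1,\dots,f_k$ in the variables $t$ are algebraically independent over $\mathbb C$, their Jacobian matrix has generic rank $k$. Indeed, the finite extension $\mathbb C(t,f)$ of $\mathbb C(t)$ has derivations $D_i$ over $\mathbb C$ with $D_if_j=\delta_{ij}$, and each $D_i$ is a combination of the $\partial/\partial t_l$.

**(F3)** [BCR, §§2.8, 3.3] The function field of an irreducible real algebraic set $A$ has transcendence degree $\dim A$. Proper algebraic subsets of $A$ have smaller dimension, so they are nowhere dense in $A_{\rm reg}$. Any real algebraic set $A'$ of codimension $d$ has an algebraic subset $\operatorname{Sing}A'$ of smaller dimension, off which $A'$ is locally defined by $d$ real polynomials with independent differentials.

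A *word* in a family of derivations is a finite composition of its members, possibly empty.

**Lemma 1.1.1.** *Let $K$ be a field with a family $\Delta$ of derivations, and let $v$ be a matrix over $K$ with $r$ columns. Suppose that the rows of the matrices $\theta v$, where $\theta$ runs over all words in $\Delta$, do not span $K^r$. Then there is a nonzero $a\in K^r$ with $va=0$ and $Xa=0$ for all $X\in\Delta$.*

*Proof.* Among the nonzero $a\in K^r$ with $(\theta v)a=0$ for all $\theta$, choose one with the fewest nonzero entries. Scale it so that one entry is $1$. For $X\in\Delta$,
$$(\theta v)Xa=X\big((\theta v)a\big)-(X\theta v)a=0 .$$
So $Xa$ solves the same equations and has fewer nonzero entries. Hence $Xa=0$. ∎

### 1.2. Two coordinate systems

Let $A$ be irreducible, and let $K$ be its field of complex valued rational functions, generated by $Z$ and $\bar Z$. Throughout §§1–2 we assume:

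**(A)** No nonzero holomorphic polynomial vanishes on $A$.

This follows from (2), since such a polynomial would be real valued on $A$.

By (A), the components of $Z$ are algebraically independent in $K$. After renumbering, we can therefore write $Z=(z,w)\in\mathbb C^n\times\mathbb C^d$ so that
$$x=(Z,\bar z)$$
is a transcendence basis of $K$ over $\mathbb C$. Thus $A$ has dimension $N+n$ and codimension $d$.

For each $k$, choose a polynomial relation $P_k(x,\bar w_k)=0$ in $K$ of least positive degree in $\bar w_k$. Let $M\subset A_{\rm reg}$ be the set where each $\bar w_k$ is a simple root of its relation. By (F3), $M$ is open and dense in $A_{\rm reg}$. Near any $p\in M$, the implicit function theorem gives
$$\bar w=Q(Z,\bar z)\quad\text{on }A,\tag{1.2.1}$$
with $Q$ holomorphic and algebraic. By implicit differentiation, the $d\times N$ matrix $Q_Z$ has entries in $K$, and these do not depend on the choice of $p$.

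By (1.2.1), the differentials of the $N+n$ components of $x$ span $\mathbb CT_p^*M$, so they form a basis. If we write $x$ in real analytic coordinates on $M$ and complexify, we thus obtain a local biholomorphism. Consequently, *every real analytic germ on $M$ at $p$ is a holomorphic function of $x$ in exactly one way.*

Let $\mathcal O$ be the ring of these germs. We regard them as holomorphic germs on the complexification $(\mathcal M,p)$, a complex manifold with coordinates $x$. By conjugation,
$$\bar x=(\bar Z,z)$$
is a second holomorphic coordinate system on $\mathcal M$. By (1.2.1), the change from $x$ to $\bar x$ is algebraic, so both systems define the same algebraic germs. For $1\le j\le n$ put
$$L_j=\frac{\partial}{\partial\bar z_j}\ \text{ in the coordinates }x,\qquad \bar L_j=\frac{\partial}{\partial z_j}\ \text{ in the coordinates }\bar x .$$
These vector fields have algebraic coefficients, and $\bar L_j\bar u=\overline{L_ju}$. They act on $K$ as the partial derivatives with respect to the transcendence bases $x$ and $\bar x$, independently of $p$.

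A germ annihilated by all the $L_j$ is a holomorphic function of $Z$ alone. If it comes from $K$, this function is algebraic.

### 1.3. Consequences of conditions (1) and (2)

**Lemma 1.3.1.** *Condition (1) implies* (B), *and condition (2) implies* (C):

**(B)** *If $a\in K^N$ satisfies $Q_Za=0$ and $L_ja=0$ for all $j$, then $a=0$.*

**(C)** *If $u\in K$ satisfies $L_ju=\bar L_ju=0$ for all $j$, then $u\in\mathbb C$.*

*Proof.* Let $a$ satisfy the equations in (B). Near a point of $M$ where it is defined, $a$ is a holomorphic function of $Z$. Along $M$, the vector field $\sum a_k(Z)\,\partial/\partial Z_k$ annihilates the $d$ components of $Q(Z,\bar z)-\bar w$. These vanish on $M$ and have independent differentials, so the field is tangent to $M$. Choosing the point in the open set of (1), we get $a=0$ on an open subset of $M$, and hence in $K$.

Let $u$ satisfy the equations in (C). Then so does $\bar u$, and so do $\operatorname{Re}u$ and $\operatorname{Im}u$. Near a point of $M$, the last two are therefore restrictions of algebraic holomorphic functions of $Z$. By (2), they are constant. ∎

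**Proposition 1.3.2.**

(a) *Assume* (B). *For all $p$ in a dense open subset of $M$, the rows of the matrices $(L^\alpha Q_Z)(p)$, $\alpha\in\mathbb Z_+^n$, span $\mathbb C^N$.*

(b) *Assume* (C). *For all $p$ in a countable intersection of dense open subsets of $M$, the following holds. If $P$ is a polynomial in $x$ and $(\theta P)(p)=0$ for every word $\theta$ in the $L_j,\bar L_j$, then $P=0$.*

*Proof.* (a) Apply Lemma 1.1.1 with $v=Q_Z$ and the commuting derivations $L_j$. By (B), some $N$ rows of the matrices $L^\alpha Q_Z$ have a nonzero determinant in $K$. This determinant is nonzero on a dense open subset of $M$.

(b) Let $v$ be the row of all monomials in $x$ of degree at most $k$. They are linearly independent over $\mathbb C$. By (C) and Lemma 1.1.1, applied with all the $L_j$ and $\bar L_j$, some square matrix with rows $\theta v$ has a nonzero determinant $D_k\in K$. Wherever $D_k(p)\ne0$, the assertion holds for polynomials of degree at most $k$. Now intersect over $k$. ∎

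## 2. Algebraicity along chains

In this section we fix a point $p\in M$ with the property in Proposition 1.3.2(a). We assume that $H$ is biholomorphic near $p$ and maps $M$ into a real algebraic set $A'$ of codimension $d$, with $H(p)\notin\operatorname{Sing}A'$. The components of $H$ and $\bar H$ are elements of $\mathcal O$. The former depend only on $Z$ in the coordinates $x$, and the latter only on $\bar Z$ in the coordinates $\bar x$.

### 2.1. The reflection identity

**Lemma 2.1.1.** *There are an integer $k$ and an algebraic holomorphic germ $\Psi$ such that, on $\mathcal M$ near $p$,*
$$H=\Psi\big((L^\gamma\bar H)_{|\gamma|\le k}\big),\qquad \bar H=\bar\Psi\big((\bar L^\gamma H)_{|\gamma|\le k}\big).\tag{2.1.1}$$

*Proof.* Let $\rho(W,\bar W)$ be a column of $d$ real polynomials with independent differentials that define $A'$ near $H(p)$. Then $\rho(H,\bar H)$ is a defining function for $M$ near $p$. Hence $Q(Z,\bar z)-\bar w=G\,\rho(H,\bar H)$ near $p$ in $\mathbb C^N$, for some smooth matrix $G$. Differentiating in $Z$ gives
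$$Q_Z=G\,\rho_W(H,\bar H)\,H_Z\quad\text{on }M .$$
Apply $L^\alpha$, and note that $L_jH_Z=0$. By the Leibniz rule and the choice of $p$, the rows of the matrices $L^\beta[\rho_W(H,\bar H)](p)$ span $\mathbb C^N$.

For constant $W$, the chain rule gives $L^\beta[\rho(W,\bar H)]=F_\beta\big(W,(L^\gamma\bar H)_{\gamma\le\beta}\big)$, where $F_\beta$ is a polynomial map. Since $L_jH=0$, substituting $W=H$ yields
$$F_\beta=L^\beta[\rho(H,\bar H)]=0,\qquad \partial_WF_\beta=L^\beta[\rho_W(H,\bar H)] .$$
So $N$ of the scalar equations $F_\beta=0$ have an invertible Jacobian matrix in $W$ at $p$. Solving them for $W$ by (F1) gives the first identity. The second is its conjugate. ∎

### 2.2. Chains of maximal rank

Let $\phi:(\mathbb C^r,0)\to(\mathcal M,p)$ be an algebraic germ, and let $X$ be one of the fields $L_j,\bar L_j$. Put
$$\phi^X(t,s)=\exp(sX)\,\phi(t),\qquad (t,s)\in\mathbb C^r\times\mathbb C .$$
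In one of our two coordinate systems, this just adds $s$ to one coordinate of $\phi(t)$. So $\phi^X$ is algebraic. A *chain* is a germ obtained from the constant map $p$ by finitely many such operations.

**Lemma 2.2.1.** *For every chain $\phi$, the germ $H\circ\phi$ is algebraic.*

*Proof.* Let
$$R_\phi=\{u\in\mathcal O:\ (\partial_x^\alpha u)\circ\phi\text{ is algebraic for all }\alpha\}.$$
By the chain rule and (F1), $R_\phi$ is a ring containing the algebraic germs. It is stable under substitution into algebraic germs and under vector fields with algebraic coefficients. In particular, using $\bar x$ instead of $x$ defines the same ring. It also follows from (2.1.1) that, componentwise,
$$H\in R_\phi\iff\bar H\in R_\phi .\tag{2.2.1}$$

Both statements in (2.2.1) hold for the constant map. Suppose they hold for $\phi$. If $X=L_j$, every $\partial_x^\alpha H$ is constant along the flow of $X$, so $H\in R_{\phi^X}$. If $X=\bar L_j$, every $\partial_{\bar x}^\alpha\bar H$ is constant along the flow of $X$, so $\bar H\in R_{\phi^X}$. In either case, (2.2.1) shows that both statements hold for $\phi^X$. ∎

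**Lemma 2.2.2.** *Let $\phi$ be a chain whose generic rank $e$ is as large as possible. Then the ideal*
$$I=\{u\in\mathcal O:\ u\circ\phi=0\}$$
*is stable under all the $L_j$ and $\bar L_j$.*

*Proof.* Let $X$ be one of these fields, and let $t$ be a point near $0$ where $d\phi$ has rank $e$. The image of $d\phi^X(t,0)$ is spanned by the image of $d\phi(t)$ and the vector $X(\phi(t))$, and its dimension is at most $e$. So $X(\phi(t))$ lies in the image of $d\phi(t)$. If $u\in I$, it follows that $(Xu)(\phi(t))=0$. Such points $t$ are dense, so $Xu\in I$. ∎

## 3. Proofs of the main results

### 3.1. Proof of Theorem 1

By §1, properties (A), (B) and (C) hold. The set $M\cap U$ is nonempty, because $p_0\in\overline{A_{\rm reg}}$.

By the uniqueness statement in §1.2, $\operatorname{Jac}H$ does not vanish on any open subset of $M\cap U$. Where it is nonzero, $H|_M$ is an immersion, so it maps no open set into the lower dimensional set $\operatorname{Sing}A'$. Thus the conditions $\operatorname{Jac}H(p)\neq0$ and $H(p)\notin\operatorname{Sing}A'$ define a dense open subset of $M\cap U$. By Baire's theorem, it contains a point $p$ with both properties of Proposition 1.3.2. The results of §2 apply at $p$.

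Take $\phi$ and $I$ as in Lemma 2.2.2. If a polynomial $P(x)$ lies in $I$, then so does $\theta P$ for every word $\theta$. Hence $(\theta P)(p)=0$ for every $\theta$, and $P=0$ by the choice of $p$. In other words, the components of $x\circ\phi$ are algebraically independent. By (F2), $\phi$ has generic rank $\dim\mathcal M$. Therefore $I=0$.

Fix a component $H_k$. The $N+1$ germs $Z_1\circ\phi,\dots,Z_N\circ\phi,H_k\circ\phi$ are algebraic by Lemma 2.2.1. The last is a holomorphic function of the others, so their Jacobian matrix has rank at most $N$. By (F2), there is a nonzero polynomial $P$ with $P(Z,H_k)\in I=0$. Thus $P(Z,H_k(Z))=0$ near $p$, and hence throughout $U$. ∎

### 3.2. Proof of Theorem 2

The proof above used only (A), (B) and (C), so it suffices to check these. A generic submanifold is a set of uniqueness for holomorphic functions, which gives (A). By §1.2, $M$ is then generic, and the $L_j$ form a basis of its CR vector fields.

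To pass from minimality to (C) we use Nagano's theorem [N] in the following form. A real analytic CR submanifold is minimal at a point if and only if the CR vector fields, their conjugates and their iterated brackets span the complexified tangent space there. This condition is open, so it holds on an open subset of $M$. On that subset, any $u$ as in (C) has $du=0$. Hence $u$ is constant.

For (B), let $p_1$ be a CR point at which $A$ is holomorphically nondegenerate. Since $M$ is dense in $A_{\rm reg}$, $A$ is generic at $p_1$. As in §1.2, real analytic germs on $A$ at $p_1$ are then holomorphic functions of $(Z,\chi)$, where $\chi$ consists of $n$ suitable components of $\bar Z$.

Suppose that $a\ne0$ satisfies the equations in (B). Write $a=b(Z,\chi)/c(Z,\chi)$, with $b$ and $c$ holomorphic in a polydisc. The quotient is annihilated by the CR vector fields, so it does not depend on $\chi$. Choose $\chi_0$ with $c(\cdot,\chi_0)\not\equiv0$. Then $b(Z,\chi_0)=c(Z,\chi_0)\,a$ defines a holomorphic vector field near $p_1$ that is not identically zero on $A$. By the proof of Lemma 1.3.1, it is tangent to $A$ on a dense set, and hence everywhere near $p_1$. This is a contradiction. ∎

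### 3.3. Proof of Theorem 3

Let $A$ be the smallest real algebraic set containing a connected neighborhood of $p_1$ in $S$. It is irreducible, and it coincides with $S$ near each point of a dense open subset of that neighborhood. It satisfies (A) and (1), and hence (B). As in §3.1, we can choose $p\in M\cap S$, arbitrarily close to $p_1$, so that $A=S$ near $p$ and the hypotheses of §2 hold.

Since $\eta=\bar\eta$ on $S$, all the $L_j$ and $\bar L_j$ annihilate $\eta$. By Nagano's theorem, the Lie algebra they generate spans a subspace of codimension $q$ at $p$, if $p$ is close enough to $p_1$. It therefore spans the tangent spaces of the level sets of $\eta$ in $\mathcal M$ near $p$.

The identities (2.1.1) hold on a neighborhood of $p$ in $\mathcal M$. So §2.2 applies to chains starting at any $p'\in\mathcal M$ near $p$. Take such a chain $\phi$ of maximal rank, with ideal $I$, and put $c=\eta(p')$. Then $\eta\circ\phi=c$, so $H_k\circ\phi$ is a holomorphic function of $\xi\circ\phi$. By Lemma 2.2.1 and (F2), $P(\xi,H_k)\in I$ for some nonzero polynomial $P$.

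Since $I$ is stable under the Lie algebra, $P(\xi,H_k)$ vanishes to infinite order at $p'$ along the level set $\{\eta=c\}$. Hence $P(\xi,H_k(\xi,c))\equiv0$. This proves that $H_k(\cdot,c)$ is algebraic for all $c$ in an open subset of $U''$.

Let $E_l$ be the set of $c\in U''$ for which the monomials of degree at most $l$ in $(\xi,H_k(\xi,c))$ are linearly dependent on $U'$. It is a closed complex analytic subset of $U''$, defined by the vanishing of all determinants of values of these monomials. By Baire's theorem, some $E_l$ has an interior point. Then $E_l=U''$. ∎

*Remark* 3.3.1. Theorems 1–3 also hold for maps $H$ into $\mathbb C^{N'}$ of generic rank $N$. Each nonconstant component of $H$ is one of $N$ components whose Jacobian is not identically zero. The corresponding projection of $A'$ to $\mathbb C^N$ lies in a real algebraic set of dimension $\dim A'$ [BCR, §2.8].

### 3.4. An example

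We show that Theorem 1 fails for $p_0\in A\setminus\overline{A_{\rm reg}}$, even if (2) is assumed at every point of $A$. In $\mathbb C^4$, put $\rho_j=\operatorname{Im}w_j-|z_j|^2$ for $j=1,2$, and $\tau=\operatorname{Re}z_1$. Let
$$A=\{\rho_1^2=\tau\rho_2^2\},\qquad B=\{\rho_1=\rho_2=0\}\subset A .$$
Up to a real polynomial change of coordinates, $A$ is the product of Whitney's umbrella and $\mathbb R^5$. So it is irreducible of dimension $7$.

The submanifold $B$ is generic and minimal. The set $A\setminus B$ consists of two connected real analytic hypersurfaces, on which $\pm\rho_2>0$. At a point of $B$ with $\tau=1$, the hypersurface $\{\rho_1=\sqrt\tau\,\rho_2\}\subset A$ has Levi form
$$-|dz_1|^2+|dz_2|^2-\tfrac12\operatorname{Re}\big(dz_1\,\overline{\partial\rho_2}\big),$$
which is nondegenerate. This hypersurface meets both components of $A\setminus B$ near that point, so each component is Levi nondegenerate on a dense set. Hence (1) holds, and (2) holds at all points of $A$.

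However, $A=B$ near any point of $A$ with $\tau<0$. There the nonalgebraic local biholomorphism $(z_1,e^{z_2},w_1,w_2)$ maps $A$ into the $7$-dimensional algebraic set $\{\rho_1=0\}$.
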